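\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dom}{\mathbf{dom}}
\newcommand{\var}{\mathit{vars}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\cp}[2]{\mathit{copy}_{#1\to#2}}
\newcommand{\load}{\mathit{load}}
\newcommand{\fil}{\mathit{fill}}
\newcommand{\V}{\mathbb{V}}

\title{A Short Proof of Io-Disjoint Rewriting\\ in the Logic of Information Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward LIF (FLIF) is a navigational language for querying databases with
limited access patterns. An FLIF expression is io-disjoint if none of its
subexpressions has a variable that is both an input and an output. Aamer and
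Van den Bussche showed that every expression can be simulated by an io-disjoint
one with the same inputs. Their proof renames variables one by one and repairs
the resulting mismatches at each operator. We give a short, self-contained proof
of the same theorem. It uses a stack of copies of the set of variables: each
rewritten subexpression reads one copy and writes its result to all the copies
below it. Union and difference then need no repair, and composition needs one
copying step.
\end{abstract}

\section*{Introduction}

Many information sources answer only when some of their attributes are supplied.
A flight service $F(\text{from};\text{to})$, for instance, may list the
destinations served from a given airport, while refusing to list its whole
timetable. The language FLIF of Aamer, Bogaerts, Surinx, Ternovska and Van den
Bussche \cite{flif}, a fragment of the Logic of Information Flows \cite{lif},
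treats an access to such a source as a step from one valuation of variables to
another. Thus $F(x;x)$ replaces the airport stored in $x$ by one that is a flight
away, and
\[
  (F(x;x)\comp F(x;x))-F(x;x)
\]
moves to an airport that can be reached with one change but not directly.

This expression overwrites its own input. Expressions in which no subexpression
does so are called \emph{io-disjoint}. They translate very directly into
relational algebra plans and into the executable first-order logic of Nash and
Lud\"ascher \cite{nl,flif}. It is therefore of interest that \emph{every FLIF
expression can be simulated by an io-disjoint one}. This theorem is due to Aamer
and Van den Bussche \cite{io}. It appears as Theorem~5.1 in \cite{flif}, where it
accounts for most of the section on correctness proofs.

We prove the theorem, exactly as stated there, by a different rewriting. The
simplification comes from three choices.
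\begin{enumerate}
\item We move whole valuations between fixed copies of the set of variables,
  called \emph{banks}. No renaming has to be chosen or tracked in the induction.
\item A rewritten subexpression fills all the banks it may write to with its
  result. Nothing else remains of the computation, so the rewriting commutes
  with union and difference.
\item We adjust the set of input variables only once, outside the induction.
\end{enumerate}
The rewriting consists of five equations, and its correctness follows from one
invariant. The basic facts about FLIF that we need are proved along the way.

Sections~\ref{secpre} and~\ref{secflif} fix notation and recall the language.
Section~\ref{secio} treats inputs and outputs. The theorem and the rewriting are
stated in Section~\ref{secrew}, and correctness is proved in
Section~\ref{secproof}. Section~\ref{secrel} compares the proof with earlier
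work, and Section~\ref{secconcl} concludes.

\section{Preliminaries}\label{secpre}

We assume an infinite supply of variables and a countably infinite set $\dom$ of
constants. A \emph{schema} is a set of relation names, each with an input arity
$i$ and an output arity $o$. An \emph{instance} $D$ interprets each such name $R$
as a relation $D(R)\subseteq\dom^{i+o}$.

A \emph{valuation} on a set $\V$ of variables is a map $\nu:\V\to\dom$. We apply
it to tuples componentwise, and put $\nu(c)=c$ for constants $c$. If $r$ is a
valuation on a subset of $\V$, then $\nu[r]$ is $\nu$ overwritten by $r$. For a
set $N$ of valuations, $N|_Z$ is the set of their restrictions to $Z$.

\section{Forward LIF}\label{secflif}

\paragraph{Syntax}
Atomic expressions $\tau$ and expressions $\alpha$ are generated by
\[
 \tau ::= R(\bar x;\bar y)\mid(x=e)\mid(x:=e),
 \qquad
 \alpha ::= \tau\mid\alpha\comp\alpha\mid\alpha\cup\alpha\mid\alpha-\alpha .
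\]
Here $x$ is a variable, $e$ is a variable or a constant, and $\bar x$ and $\bar y$
are tuples of variables whose lengths are the input and output arity of $R$. The
set of variables occurring in $\alpha$ is $\var(\alpha)$. A \emph{chain}
$\gamma_1\comp\dots\comp\gamma_m$, with $m\ge1$, is always bracketed to the left.

\paragraph{Semantics}
Fix an instance $D$. The \emph{answers} to an atomic expression at a valuation
$\nu$ are as follows.
\begin{itemize}
\item The answers to $R(\bar x;\bar y)$ are the valuations $r$ on the variables
  in $\bar y$ such that the concatenation $\nu(\bar x)\cdot r(\bar y)$ is in $D(R)$.
\item The test $(x=e)$ has the empty valuation as its only answer if
  $\nu(x)=\nu(e)$, and has no answer otherwise.
\item The assignment $(x:=e)$ has the single answer $x\mapsto\nu(e)$.
\end{itemize}
For a valuation $\nu$ on any set $\V\supseteq\var(\alpha)$, the set $\alpha(\nu)$
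of \emph{successors} of $\nu$ is given by
\begin{align*}
 \tau(\nu)&=\{\nu[r]\mid r\text{ is an answer to $\tau$ at $\nu$}\}, &
 (\gamma\cup\delta)(\nu)&=\gamma(\nu)\cup\delta(\nu),\\
 (\gamma\comp\delta)(\nu)&=\textstyle\bigcup_{\lambda\in\gamma(\nu)}\delta(\lambda), &
 (\gamma-\delta)(\nu)&=\gamma(\nu)-\delta(\nu).
\end{align*}
In the notation of \cite{flif}, $\mu\in\alpha(\nu)$ is written
$(\nu,\mu)\in\llbracket\alpha\rrbracket^{\V}_D$.

\section{Inputs and outputs}\label{secio}

In an atomic expression, the occurrences of variables in $\bar y$, and on the left
of an assignment, are \emph{output occurrences}. All others are \emph{input
occurrences}. The sets $I(\tau)$ and $O(\tau)$ consist of the variables having an
input and an output occurrence, respectively. Note that the answers to $\tau$ at
$\nu$ are valuations on $O(\tau)$, and depend only on the values of $\nu$ at the
input occurrences. For compound expressions, with $\symdif$ denoting symmetric
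difference, the definition is:
\begin{center}
\begin{tabular}{c|l|l}
\toprule
$\alpha$ & $I(\alpha)$ & $O(\alpha)$\\
\midrule
$\gamma\comp\delta$ & $I(\gamma)\cup(I(\delta)-O(\gamma))$ & $O(\gamma)\cup O(\delta)$\\
$\gamma\cup\delta$ & $I(\gamma)\cup I(\delta)\cup(O(\gamma)\symdif O(\delta))$ & $O(\gamma)\cup O(\delta)$\\
$\gamma-\delta$ & $I(\gamma)\cup I(\delta)\cup(O(\gamma)\symdif O(\delta))$ & $O(\gamma)$\\
\bottomrule
\end{tabular}
\end{center}

The following properties are known \cite{tocl,flif}. We include a proof to keep
the argument self-contained.

\begin{lem}[Inertia and determinacy]\label{det}
Let $\nu$ and $\nu'$ be valuations whose domains, possibly different, contain
$\var(\alpha)$.
\begin{enumerate}
\item[(a)] Every member of $\alpha(\nu)$ agrees with $\nu$ outside $O(\alpha)$.
\item[(b)] If $\nu$ and $\nu'$ are defined and agree on a set
  $Z\supseteq I(\alpha)$, then
  $\alpha(\nu)|_{Z\cup O(\alpha)}=\alpha(\nu')|_{Z\cup O(\alpha)}$.
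\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is an immediate induction; for difference, use
$(\gamma-\delta)(\nu)\subseteq\gamma(\nu)$. We prove (b) by induction as well. An
atomic expression has the same answers at $\nu$ and at $\nu'$, which settles the
base case.

Let $\alpha$ be $\gamma\comp\delta$, and take $\lambda\in\gamma(\nu)$ and
$\mu\in\delta(\lambda)$. By induction, some $\lambda'\in\gamma(\nu')$ agrees with
$\lambda$ on $Z\cup O(\gamma)$. This set contains $I(\delta)$, so some
$\mu'\in\delta(\lambda')$ agrees with $\mu$ on $Z\cup O(\gamma)\cup O(\delta)$.
This gives one inclusion, and the other is symmetric.

Let $\alpha$ be $\gamma\cup\delta$ or $\gamma-\delta$. Since $Z$ contains
$O(\gamma)\symdif O(\delta)$, the sets $Z\cup O(\gamma)$, $Z\cup O(\delta)$ and
$Z\cup O(\alpha)$ are one and the same set $Y$. By induction,
$\gamma(\nu)|_Y=\gamma(\nu')|_Y$ and $\delta(\nu)|_Y=\delta(\nu')|_Y$. By (a),
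restriction to $Y$ is injective on $\gamma(\nu)\cup\delta(\nu)$, and likewise for
$\nu'$. So it commutes with the union or difference, and the claim follows.
\end{proof}

An expression is \emph{io-disjoint} if $I(\gamma)\cap O(\gamma)=\emptyset$ for
each of its subexpressions $\gamma$, itself included. For chains we use the
following test.

\begin{lem}[Chains]\label{chain}
Let $A$ and $B$ be disjoint sets of variables. Suppose that each of
$\gamma_1,\dots,\gamma_m$ is io-disjoint, with $O(\gamma_i)\subseteq B$ and
$I(\gamma_i)\subseteq A\cup\bigcup_{j<i}O(\gamma_j)$. Then
$\gamma_1\comp\dots\comp\gamma_m$ is io-disjoint and has its inputs in $A$.
\end{lem}

\begin{proof}
By the table, each prefix of the chain has its inputs in $A$ and its outputs in
$B$. Every other subexpression is a subexpression of some $\gamma_i$.
\end{proof}

\section{Io-disjoint FLIF}\label{secrew}

\subsection{The obstacle}

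Return to the flight query, and suppose that the result is to be delivered in a
new variable $y$. The obvious attempt is
\[
  (F(x;u)\comp F(u;y))-F(x;y).
\]
It fails for two reasons. The intermediate variable $u$ is an output of only one
operand, so it is both an input and an output of the difference. Moreover, the
left operand leaves the stopover airport in $u$, so two successors with the same
value of $y$ need not cancel. Both problems disappear if the operands write the
same variables, and what they write depends on the result alone. We will arrange
this for all subexpressions at once.

\subsection{Statement of the theorem}

\begin{thm}[\cite{io}; {\cite[Theorem~5.1]{flif}}]\label{main}
Given an FLIF expression $\alpha$ and an injective map $\rho$ from $O(\alpha)$ to
the variables outside $\var(\alpha)$, one can construct an io-disjoint expression
$\beta$ with the following properties:
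\begin{enumerate}
\item $I(\beta)=I(\alpha)$;
\item $O(\beta)\supseteq\rho(O(\alpha))$;
\item $\{\mu\circ\rho\mid\mu\in\beta(\nu)\}=\alpha(\nu)|_{O(\alpha)}$ for every
  instance $D$ and every valuation $\nu$ on any set
  $\V\supseteq\var(\alpha)\cup\var(\beta)$.
\end{enumerate}
\end{thm}

\subsection{Rewriting procedure}

Put $X=\var(\alpha)$. If $X$ is empty, $\beta=\alpha$ has all the required
properties, so assume it is not. Let $h$ be one more than the number of
compositions in $\alpha$. Choose pairwise distinct variables $x_i\notin X$, for
$x\in X$ and $0\le i\le h$, such that
\[
  x_0=\rho(x)\quad\text{for } x\in O(\alpha).
\]
The set $B_i=\{x_i\mid x\in X\}$ is \emph{bank $i$}, and we write $B_{<k}$ for
$B_0\cup\dots\cup B_{k-1}$. There are three building blocks. The order within
the two chains is immaterial.
\begin{itemize}
\item For $i\ne j$, $\cp ji$ is the chain of the assignments $(x_i:=x_j)$ for
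  $x\in X$.
\item For atomic $\tau$ and $k\ge1$, $\tau^{k\to0}$ results from $\tau$ by giving
  the subscript $k$ to all input occurrences and the subscript $0$ to all output
  occurrences.
\item $\load$ is the chain of the assignments $(x_h:=x)$ for $x\in I(\alpha)$ and
  $(x_h:=c)$ for $x\in X-I(\alpha)$, where $c$ is any fixed constant.
\end{itemize}
Each block reads and writes disjoint sets of variables, and so is io-disjoint.
The inputs and outputs of $\cp ji$ are $B_j$ and $B_i$. Those of $\load$ are
$I(\alpha)$ and $B_h$.

For a subexpression of $\alpha$ with fewer than $k$ compositions, where $k\le h$,
we define its translation $T_k$ by
\begin{align}
 T_k(\tau)&=\cp k0\comp\tau^{k\to0}\comp\cp01\comp\dots\comp\cp0{k-1},\label{eqatom}\\
 T_k(\gamma\comp\delta)&=\bigl(T_k(\gamma)\comp T_{k-1}(\delta)\bigr)\comp\cp0{k-1},\label{eqcomp}\\
 T_k(\gamma\cup\delta)&=T_k(\gamma)\cup T_k(\delta),\\
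 T_k(\gamma-\delta)&=T_k(\gamma)-T_k(\delta).
\end{align}
For $k=1$, the chain \eqref{eqatom} ends after $\tau^{k\to0}$. In \eqref{eqcomp}
we have $k\ge2$, and $\delta$ has fewer than $k-1$ compositions, so the right-hand
side is defined. Finally,
\begin{equation}
 \beta=\load\comp T_h(\alpha).
\end{equation}

\begin{exa}
For the flight query we have $h=2$. With $\tau=F(x;x)$,
\begin{align*}
 T_2(\tau)&=(x_0:=x_2)\comp F(x_2;x_0)\comp(x_1:=x_0),\\
 T_1(\tau)&=(x_0:=x_1)\comp F(x_1;x_0),\\
 \beta&=(x_2:=x)\comp\Bigl(\bigl(T_2(\tau)\comp T_1(\tau)\comp(x_1:=x_0)\bigr)-T_2(\tau)\Bigr).
\end{align*}
The stopover is stored in $x_1$ for a while, but both operands of the difference
finish with the destination in $x_0$ as well as in $x_1$.
\end{exa}

\section{Correctness proof}\label{secproof}

Fix an instance $D$ and a set $\V$ containing $X$ and all the banks. A
\emph{state} is a valuation on $X$. In a valuation $\nu$ on $\V$, bank $i$
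\emph{holds} the state $x\mapsto\nu(x_i)$. For a state $t$, let $\fil_k(\nu,t)$ be
the valuation in which banks $0,\dots,k-1$ all hold $t$, and which agrees with
$\nu$ elsewhere.

\begin{lem}\label{inv}
Let $\varepsilon$ be a subexpression of $\alpha$ with fewer than $k$
compositions, where $k\le h$.
\begin{enumerate}
\item[(a)] $T_k(\varepsilon)$ is io-disjoint, its inputs lie in $B_k$, and its set
  of outputs is $B_{<k}$.
\item[(b)] If bank $k$ holds the state $s$ in $\nu$, then
  \[
    T_k(\varepsilon)(\nu)=\{\fil_k(\nu,t)\mid t\in\varepsilon(s)\}.
  \]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\varepsilon$, for all $k$ and $\nu$ simultaneously.

\emph{Atomic expressions.}
The first two factors of \eqref{eqatom} read only $B_k$. The others read $B_0$,
which the first factor outputs. Together the factors output exactly $B_{<k}$. So
(a) follows from Lemma~\ref{chain} with $A=B_k$ and $B=B_{<k}$.

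After $\cp k0$, banks $k$ and $0$ both hold $s$. Then $\tau^{k\to0}$ takes an
arbitrary answer $r$ to $\tau$ at $s$ and writes it to bank $0$, which thus holds
$t=s[r]$. These states $t$ are precisely the members of $\tau(s)$. The remaining
factors copy $t$ to banks $1,\dots,k-1$, which proves (b).

\emph{Composition.}
By induction, the first factor of \eqref{eqcomp} has its inputs in $B_k$ and
outputs all of $B_{<k}$. The other two have both their inputs and their outputs
in $B_{<k}$. All three are io-disjoint, so (a) again follows from
Lemma~\ref{chain} with $A=B_k$ and $B=B_{<k}$.

By induction, $T_k(\gamma)$ leads from $\nu$ exactly to the valuations
$\fil_k(\nu,t)$ with $t\in\gamma(s)$. There bank $k-1$ holds $t$. So
$T_{k-1}(\delta)$ takes an arbitrary $u\in\delta(t)$ and writes it to banks
$0,\dots,k-2$, which include bank $0$ since $k\ge2$. The final copy replaces $t$
by $u$ in bank $k-1$, giving $\fil_k(\nu,u)$. As $t$ and $u$ vary, $u$ ranges over
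$(\gamma\comp\delta)(s)$, which proves (b).

\emph{Union and difference.}
By induction, both operands have the set of outputs $B_{<k}$. The symmetric
difference in the definition of inputs is therefore empty, and (a) follows. Since
$k\ge1$, the map $t\mapsto\fil_k(\nu,t)$ is injective. Taking images under it thus
commutes with union and difference, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{inv}(a), all inputs of $T_h(\alpha)$ are outputs of $\load$. Hence
\[
 I(\beta)=I(\load)=I(\alpha),\qquad
 O(\beta)=B_0\cup\dots\cup B_h\supseteq\rho(O(\alpha)).
\]
These two sets are disjoint, and both factors of $\beta$ are io-disjoint, so
$\beta$ is io-disjoint too.

Let $\nu$ be a valuation on $\V\supseteq\var(\alpha)\cup\var(\beta)$. It has a
unique successor $\lambda$ under $\load$, and in $\lambda$ bank $h$ holds a state
$s$ that agrees with $\nu$ on $I(\alpha)$. By Lemma~\ref{inv}(b),
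$\beta(\nu)=\{\fil_h(\lambda,t)\mid t\in\alpha(s)\}$. Since $\rho(x)=x_0$ for
$x\in O(\alpha)$, we have $\fil_h(\lambda,t)\circ\rho=t|_{O(\alpha)}$. Therefore
\[
 \{\mu\circ\rho\mid\mu\in\beta(\nu)\}=\alpha(s)|_{O(\alpha)}=\alpha(\nu)|_{O(\alpha)},
\]
where the last equality is Lemma~\ref{det}(b) with $Z=I(\alpha)$.
\end{proof}

\begin{rem}
With $n=|X|$, the rewriting uses $n(h+1)$ new variables and adds at most $nh$
assignments per atomic expression, $n$ per composition, and $n$ for $\load$. Its
length is thus polynomial in that of $\alpha$. The constant $c$ is only a filler.
When $I(\alpha)$ is nonempty, any input variable can take its place, with the same
proof.
\end{rem}

\section{Related Work}\label{secrel}

The closest work is the original proof of Theorem~\ref{main} \cite{io}, in its
revised form in \cite[Sections~5.1 and~6.2]{flif}; we know of no other proof. Its
induction carries an output renaming and a set of forbidden variables.
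Composition is handled by permuting variables in the second operand. The operands
of a union or difference are padded with two families of assignments, one for
missing outputs and one for intermediate variables. Six properties are then
checked for each operator, with the help of a renaming lemma, an identity
property, inertia and determinacy. In the present proof there are no renamings or
forbidden sets in the induction, set operations are not padded, and determinacy
is applied once, in the last line. The price is more copying: the original
procedure copies only selected variables, and it needs no filler constant.

Several of our ingredients come from that work. The idea of overwriting
intermediate variables before taking a difference is there, both in the
io-disjoint rewriting and in the translation of negation into FLIF. So is the
reliance on left bracketing when an intermediate variable is read and later
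overwritten. Lemma~\ref{det} combines the inertia, free variable and determinacy
properties of \cite{tocl}, which are restated in \cite[Section~4]{flif}. Copies
of the entire set of variables are used in \cite{tocl} and
\cite[Proposition~3.7]{flif} to translate into first-order logic, in the manner
of the classical three-variable translation of the calculus of relations
\cite{tarski}. That translation recycles three copies by quantifying over them
again. An io-disjoint expression may not overwrite its inputs, which is why we
use a stack.

Giving variables indexed versions is also the idea behind static single
assignment form \cite{ssa}, and behind the passive and single-assignment programs
used in verification \cite{fs,lfp}. Those translations reconcile versions where
branches meet, much as \cite{io} does, and they have no difference operator to
deal with. Keeping temporary values on a stack is standard in compilers. What we
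add is the invariant of Lemma~\ref{inv}, in which all working space ends up
holding the result, and the observation that it removes the need for any
reconciliation.

\section{Conclusion}\label{secconcl}

Io-disjoint rewriting becomes simple once every subexpression is made to read
one bank and to fill all lower banks with its result. Filling makes the outputs
of two operands coincide, which gives io-disjointness. It also puts the successors
of the rewritten expression in bijection with those of the original, which gives
correctness in the presence of difference. We have made no attempt to economize
on variables, and it would be interesting to know how many auxiliary variables an
io-disjoint rewriting needs in the worst case.

\end{document}
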